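\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\hM}{\widehat{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title[Fusion from the reflection principle]{Fusion asymptotics in Liouville theory from the reflection principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baverez and Wong found the exact asymptotics of the four-point function of Liouville Conformal Field Theory on the sphere when two insertions merge. We give a short proof of their theorem in all three regimes, constants included. On the long neck separating the two pairs of insertions, we replace the Liouville potential by a hard wall. A rough knowledge of the position of the wall is enough, and the result then follows from the reflection principle for Brownian motion. No conditioned process, path decomposition or exchange of limits is needed.

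The argument comes with an error term, and it also gives the decay of all negative moments of the underlying Gaussian Multiplicative Chaos.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Path integral}
Fix $\gamma\in(0,2)$ and $\mu>0$, and put $Q=\frac\gamma2+\frac2\gamma$ and $|\zeta|_+=|\zeta|\vee1$. Let $X$ be the Gaussian Free Field (GFF) on the Riemann sphere with covariance
\[
G(\zeta,\zeta')=\log\frac{|\zeta|_+|\zeta'|_+}{|\zeta-\zeta'|},
\]
and let $dM^\gamma=e^{\gamma X-\frac{\gamma^2}2\E[X^2]}|\zeta|_+^{-4}d^2\zeta$ be its Gaussian Multiplicative Chaos (GMC). David, Kupiainen, Rhodes and Vargas \cite{DKRV16} built Liouville Conformal Field Theory from the field $c+X$, where the zero mode $c$ is integrated against Lebesgue measure. This integration produces the function
\begin{equation}\label{eq:Phi}
\Phi_\lambda(u):=\int_\R e^{\lambda c-e^{\gamma c}u}\,dc=\gamma^{-1}\Gamma(\lambda/\gamma)\,u^{-\lambda/\gamma},\qquad \lambda,u>0.
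\end{equation}

Take non-negative momenta obeying the \emph{Seiberg bounds}: $\alpha_i<Q$ for each $i$, and $\bar\alpha:=\sum_i\alpha_i>2Q$. For $(z_1,z_2,z_3,z_4)=(0,z,1,\infty)$ with $0<|z|<1$, the four-point function is
\begin{equation}\label{eq:four}
\begin{gathered}
\mathcal G(z):=\langle V_{\alpha_1}(0)V_{\alpha_2}(z)V_{\alpha_3}(1)V_{\alpha_4}(\infty)\rangle
=\frac{2\,\E[\Phi_{\bar\alpha-2Q}(W)]}{|z|^{\alpha_1\alpha_2}|1-z|^{\alpha_2\alpha_3}},\\
W:=\mu\int_\C e^{\gamma\sum_i\alpha_iG(z_i,\cdot)}dM^\gamma .
\end{gathered}
\end{equation}
The three-point function is $2\E[\Phi_{\bar\alpha-2Q}(W)]$, where now the sums run over three insertions at $(0,1,\infty)$. By the theorem of Kupiainen, Rhodes and Vargas \cite{KRV20}, under the Seiberg bounds it equals the DOZZ formula $C_\gamma(\alpha_1,\alpha_2,\alpha_3)$, a symmetric meromorphic function recalled in Appendix \ref{app:dozz}. Our subject is the \emph{fusion} limit $z\to0$ of \eqref{eq:four}.

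\subsection{Conformal bootstrap}
Write $\Delta_i=\frac{\alpha_i}2(Q-\frac{\alpha_i}2)$. When $\alpha_1+\alpha_2$ and $\alpha_3+\alpha_4$ both exceed $Q$, the conformal bootstrap represents $\mathcal G(z)$ as an integral over $P\in\R$ of
\[
\frac1{8\pi}|z|^{2(\frac{Q^2}4-\Delta_1-\Delta_2)+\frac{P^2}2}\,C_\gamma(\alpha_1,\alpha_2,Q-iP)\,C_\gamma(Q+iP,\alpha_3,\alpha_4)\,|\mathcal F_P(z)|^2,
\]
where $\mathcal F_P$ is a conformal block. For small $z$ the main contribution should come from $P\approx0$, where both structure constants vanish. This suggests a logarithmic correction and two derivatives of the DOZZ formula.

Baverez and Wong \cite{BW18} derived this behaviour from the path integral. They condition the radial part of the field to stay below a fixed level, obtain Bessel processes in the limit, and then send the level to infinity. To exchange the two limits they appeal to the study of $Q$-insertions in \cite{DKRV17}, and to recognise the constant they appeal to \cite{Bav19}. The bootstrap formula itself was proved later by Guillarmou, Kupiainen, Rhodes and Vargas \cite{GKRV24}. It is a much stronger result in its range, which excludes $\alpha_1+\alpha_2=Q$, but it requires the scattering theory of the Liouville Hamiltonian. These are the two approaches to the sharp asymptotics that we know of. The proof below does not rely on the results of either.

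\subsection{Main results}
We give a new proof of \cite[Theorem 1.1]{BW18}, which reads as follows.

\begin{theorem}\label{thm:main}
Suppose that $(\alpha_1,\dots,\alpha_4)$ obeys the Seiberg bounds and that $\alpha_3+\alpha_4>Q$. Put $t=\log\frac1{|z|}$ and let $z\to0$.
\begin{enumerate}
\item \emph{Supercritical case.} For $\alpha_1+\alpha_2>Q$,
\begin{equation}\label{eq:super}
\mathcal G(z)\sim\frac{|z|^{2(\frac{Q^2}4-\Delta_1-\Delta_2)}}{4\sqrt{2\pi}\;t^{3/2}}\,\partial_3C_\gamma(\alpha_1,\alpha_2,Q)\,\partial_1C_\gamma(Q,\alpha_3,\alpha_4).
\end{equation}
\item \emph{Critical case.} For $\alpha_1+\alpha_2=Q$,
\begin{equation}\label{eq:crit}
\mathcal G(z)\sim-\frac{|z|^{-\alpha_1\alpha_2}}{\sqrt{2\pi t}}\,\partial_1C_\gamma(Q,\alpha_3,\alpha_4).
\end{equation}
\item \emph{Subcritical case.} For $\alpha_1+\alpha_2<Q$,
\begin{equation}\label{eq:sub}
\mathcal G(z)\sim|z|^{-\alpha_1\alpha_2}\,C_\gamma(\alpha_1+\alpha_2,\alpha_3,\alpha_4).
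\end{equation}
\end{enumerate}
\end{theorem}

In the first two cases our proof bounds the relative error by $O(t^{-1/5})$, an exponent we have not tried to optimise. The third case is easy and goes back to \cite{KRV20}; we prove it for completeness. Apart from the DOZZ formula, which is part of the statement, the proof quotes only the basic properties of the GFF, GMC and Brownian motion listed in Section \ref{sec:background}.

A short supplement gives the version for arbitrary negative moments, \cite[Theorem 1.2]{BW18}. It also shows that the DOZZ formula is needed only to name the constants.

\begin{theorem}\label{thm:gmc}
Let $\kappa>0$, $\alpha_1,\dots,\alpha_4\in[0,Q)$ and $a=\alpha_1+\alpha_2-Q$. There is a constant $E\in(0,\infty)$ such that, as $z\to0$,\footnote{In \cite[Theorem 1.2]{BW18} the powers of $t$ are printed with the opposite sign. Comparison with Theorem \ref{thm:main} shows that this is a misprint.}
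\[
\E[W^{-\kappa}]\sim E\times
\begin{cases}
1&\text{if }a<0,\\
t^{-1/2}&\text{if }a=0,\\
|z|^{a^2/2}\,t^{-3/2}&\text{if }0<a<\kappa\gamma,\\
|z|^{a^2/2}\,t^{-1/2}&\text{if }a=\kappa\gamma,\\
|z|^{a^2/2-(\kappa\gamma-a)^2/2}&\text{if }a>\kappa\gamma.
\end{cases}
\]
\end{theorem}

We do not revisit the Bessel representation of $E$ or the boundary theory, both of which are treated in \cite{BW18}.

\subsection{Outline}
Section \ref{sec:background} moves the problem to the cylinder, describes the method and says where its ingredients come from. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:gmc} in Section \ref{sec:gmc}.

\section{Background}\label{sec:background}
We write $s_\pm=\max(\pm s,0)$. The letter $C$ and the symbol $O(\cdot)$ refer to deterministic constants, which may depend on the fixed parameters but not on $z$.

\subsection{Gaussian Free Field}
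Use the coordinate $\zeta=e^{-w}$, with $w=s+i\theta$ in the cylinder $\R\times\Circ$. The covariance of $X$ becomes
\begin{equation}\label{eq:cov}
(|s|\wedge|s'|)\ind_{\{ss'>0\}}+H(w-w'),\qquad H(w):=-\log|1-e^{-|s|+i\theta}|.
\end{equation}
Hence $X=B_s+Y(w)$, where $B$ is a two-sided Brownian motion with $B_0=0$ and the \emph{lateral noise} $Y$ is an independent field with covariance $H(w-w')$. From the formula for $H$,
\begin{equation}\label{eq:H}
H\ge-\log2\quad\text{everywhere},\qquad |H(w)|\le2e^{-|s|}\quad\text{for }|s|\ge1.
\end{equation}

\subsection{Gaussian Multiplicative Chaos}
Let $\hM$ be the chaos of $Y$ with mean $\mu\,ds\,d\theta$, so that $\mu\,dM^\gamma=e^{\gamma(B_s-Q|s|)}d\hM$. It is independent of $B$, and its law is invariant under translations and under $w\mapsto-w$. For $\alpha,\alpha'\in[0,Q)$ and $u\ge0$ define
\[
dM_{\alpha,\alpha'}:=e^{\gamma(B_s-(Q-\alpha')s_-+\alpha H(w))}d\hM,\qquad L_u:=M_{\alpha,\alpha'}(\{s<u\}).
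\]
Thus $L_u$ is the mass of an \emph{end}: a half-cylinder with insertions $\alpha$ at $w=0$ and $\alpha'$ at $s=-\infty$. We take three standard facts as known.
\begin{itemize}
\item[(F1)] $\hM([0,1]\times\Circ)$ has all negative moments \cite[Theorem 2.12]{RV14}. By \eqref{eq:H}, so does $L_0$.
\item[(F2)] Insertions of weight less than $Q$ are integrable, with a small moment: $\E[L_1^p]<\infty$ for some $p\in(0,1]$ \cite[Lemma 3.10]{DKRV16}.\footnote{There the exponent is tied to the sum of the momenta. This is no restriction, since that sum can be adjusted by extra insertions in $\{s>2\}$.}
\item[(F3)] Kahane's inequality (\cite{Kah85}, \cite[Theorem 2.1]{RV14}): if $S$ is the integral of a deterministic non-negative function against the chaos of a log-correlated field, then $\E[e^{-S}]$ does not decrease when the covariance is increased pointwise.
\end{itemize}
We will apply (F3) to the truncated version of \eqref{eq:Phi},
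\[
\Phi_\lambda(u,k):=\int_{-\infty}^ke^{\lambda c-e^{\gamma c}u}\,dc .
\]

\begin{lemma}\label{lem:kahane}
Let $S,S'$ be the integrals of the same deterministic non-negative function against the chaos of two fields whose covariances differ by at most $\delta\le1$. Then, for all $k\in\R$ and with $C=C(\gamma,\lambda)$,
\[
\E[\Phi_\lambda(S,k)]\le(1+C\sqrt\delta)\,\E[\Phi_\lambda(S',k)].
\]
\end{lemma}

\begin{proof}
Add $\sqrt\delta\,\Omega$ to the second field, where $\Omega$ is an independent standard Gaussian. Then (F3) gives $\E[\Phi_\lambda(S,k)]\le\E[\Phi_\lambda(vS',k)]$ with $v=e^{\gamma\sqrt\delta\Omega-\gamma^2\delta/2}$. Moreover $\Phi_\lambda(vu,k)\le(1\vee v^{-\lambda/\gamma})\Phi_\lambda(u,k)$, by monotonicity if $v\ge1$ and by a shift of $c$ if $v<1$. Finally $\E[1\vee v^{-\lambda/\gamma}]\le1+C\sqrt\delta$.
\end{proof}

\subsection{The correlation functions on the cylinder}
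Write $z=e^{-\tau}$, so that $\operatorname{Re}\tau=t$, and set
\[
a:=\alpha_1+\alpha_2-Q,\qquad b:=\alpha_3+\alpha_4-Q.
\]
By \eqref{eq:cov}, the four functions $G(z_i,\cdot)$ are $s_+$, $(s_+\wedge t)+H(w-\tau)$, $H(w)$ and $s_-$. Therefore
\begin{equation}\label{eq:W}
W=\int e^{\gamma\left(a(s_+\wedge t)-(Q-\alpha_1)(s-t)_++\alpha_2H(w-\tau)\right)}dM_{\alpha_3,\alpha_4}.
\end{equation}
Let $Z$ be the same integral without the term $a(s_+\wedge t)$. The Cameron--Martin theorem gives
\begin{equation}\label{eq:J}
\E[\Phi_{a+b}(W)]=e^{-a^2t/2}J,\qquad J:=\E\big[e^{aB_t}\Phi_{a+b}(Z)\big].
\end{equation}
Since $\frac{a^2}2-\alpha_1\alpha_2=2(\frac{Q^2}4-\Delta_1-\Delta_2)$, we get
\begin{equation}\label{eq:GJ}
\mathcal G(z)=2|z|^{2(\frac{Q^2}4-\Delta_1-\Delta_2)}|1-z|^{-\alpha_2\alpha_3}J.
\end{equation}
The end containing the merging insertions has normalised mass
\[
R_u:=\int_{\{s>t-u\}}e^{\gamma\left(B_s-B_t-(Q-\alpha_1)(s-t)_++\alpha_2H(w-\tau)\right)}d\hM .
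\]
Put $\widetilde B_s=B_{t-s}-B_t$. The symmetry $w\mapsto\tau-w$ shows that $(R_u,\widetilde B_u)$ has the law of $(L_u,B_u)$ with $(\alpha,\alpha')=(\alpha_2,\alpha_1)$.

In the same coordinates, for $0<\eps<\lambda=\alpha+\alpha'-Q$, the three-point function is
\begin{equation}\label{eq:three}
C_\gamma(Q-\eps,\alpha,\alpha')=2\,\E[\Phi_{\lambda-\eps}(U_\eps)],\qquad U_\eps:=\int e^{-\gamma\eps s_+}dM_{\alpha,\alpha'}.
\end{equation}

\subsection{Main idea}
Cut the cylinder at $s=r$ and $s=t-r$, where $r=\sqrt t$. The mass $N$ of the neck between the cuts is comparable to $e^{\gamma m}$, where $m$ is the maximum of $B$ on the neck. Hence the weight $\exp(-e^{\gamma c}N)$ acts like a hard wall $\ind_{\{c+m\le k\}}$, and crude moment bounds place the wall at a height $|k|\le\log^2t$. We never need to locate it better, because at the cuts $c+B$ is typically at the much larger distance $\sqrt r$ from it.

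What remains is explicit. Start a Brownian motion from $x>0$ and kill it at $0$. By the reflection principle, its density at $y>0$ at time $T$ and its probability of surviving until time $T$ are
\begin{equation}\label{eq:reflection}
q_T(x,y)=\frac1{\sqrt{2\pi T}}\int_{(x-y)^2/2T}^{(x+y)^2/2T}e^{-u}du
\qquad\text{and}\qquad
\sqrt{\frac2{\pi T}}\int_0^xe^{-u^2/2T}du .
\end{equation}
If it is given a drift $\eps>0$, it survives forever with probability $1-e^{-2\eps x}$. These three expressions govern, in order, the supercritical case, the critical case and the three-point function \eqref{eq:three}. To first order they are all linear in $x$, so in each problem an end enters only through one number, the integral $h_r$ of $x_+$. The third problem evaluates $h_r$, and we substitute the value in the other two.

Several ingredients are borrowed. The change of measure \eqref{eq:J}, the cut into three pieces, the decoupling of the ends by Kahane's inequality and the second zero mode are from \cite{BW18}. The use of a small drift to produce $\partial_1C_\gamma$ is from \cite{Bav19}, and $h_r$ is a variant of the derivative vertex operator of \cite{DKRV17}. The picture of the potential as a wall is an old one in physics \cite{Sei90,ZZ96}. Comparing an exponential functional with a maximum is also classical: see \cite{Mol99}, and \cite{LX18} for five regimes like those of Theorem \ref{thm:gmc} in the setting of L\'evy processes. A barrier imposed only after an initial time was used in \cite{BM19} to simplify the Seneta--Heyde theorem for branching random walks. Our contribution is the observation that a crude two-sided comparison with a wall already gives the exact constant.

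\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
From now on $t$ is large, and
\[
r:=\sqrt t,\qquad K:=\log^2t .
\]

\subsection{The neck}
We first compare the mass of a neck with the exponential of the maximum. By stationarity, the bound applies equally to a neck starting at $s=r$.

\begin{lemma}\label{lem:neck}
Let $0\le\eps\le\gamma$ and $1\le T\le\infty$, with $\min(T,\eps^{-2})<\infty$. Put $\beta_s=B_s-\eps s$, $m=\max_{[0,T]}\beta$ and $\xi=\int_{\{0<s<T\}}e^{\gamma(\beta_s-m)}d\hM$. Then
\[
\E[\xi+\xi^{-1}]\le C\min(T,\eps^{-2}),\qquad C=C(\gamma,\mu).
\]
\end{lemma}

\begin{proof}
As $m\ge\beta_s\vee0$, we have $e^{\gamma(\beta_s-m)}\le e^{\eps\beta_s}$. Hence $\E[\xi]\le2\pi\mu\int_0^Te^{-\eps^2s/2}ds$.

Next, cover $[0,T]$ by the intervals $I_j=[j,j+1]$, $0\le j<\lfloor T\rfloor$, extending the last one up to $T$ if $T<\infty$. Let $\omega_j$ be the oscillation of $\beta$ on $I_j$. If the maximum is attained in $I_j$, then $\xi\ge e^{-\gamma\omega_j}\hM(I_j\times\Circ)$ and $\beta_j+\omega_j\ge0$. Consequently
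\[
\xi^{-1}\le\sum_je^{\eps\beta_j}\cdot e^{(\gamma+\eps)\omega_j}\cdot\hM(I_j\times\Circ)^{-1}.
\]
In each term the three factors are independent. The first has mean $e^{-\eps^2j/2}$, and the other two have bounded means, by Gaussian tails and (F1). Summing over $j$ completes the proof.
\end{proof}

Such a bound is all we need to put up the wall. The next lemma assumes no independence.

\begin{lemma}\label{lem:wall}
Let $\lambda>0$, and let $A,S,N>0$ and $m\in\R$ be random variables. All of these may depend on $z$. Suppose that, for $\xi=Ne^{-\gamma m}$ and some fixed $p\in(0,1]$,
\[
\E\big[(A\Phi_\lambda(S))^2\big]=O(1)\qquad\text{and}\qquad\E[\xi^p+\xi^{-p}]=O(t).
\]
Then there is a deterministic $k\in[-K,K]$, depending on $z$, such that
\[
\E[A\Phi_\lambda(S+N)]=\E[A\Phi_\lambda(S,k-m)]+O(t^{-2}).
\]
\end{lemma}

\begin{proof}
Let $\eta=\min\{1,e^{-\gamma K}(\xi\vee\xi^{-1})\}$. Apply $1-u\le e^{-u}\le1/u$ to $u=e^{\gamma c}N=e^{\gamma(c+m)}\xi$. This gives, for every $c\in\R$,
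\[
\ind_{\{c+m\le-K\}}-\eta\ \le\ e^{-e^{\gamma c}N}\ \le\ \ind_{\{c+m\le K\}}+\eta .
\]
Multiply by $Ae^{\lambda c-e^{\gamma c}S}$, integrate in $c$ and take expectations. By Cauchy--Schwarz and $\eta^2\le\eta^p$, the contribution of $\eta$ is
\[
\E[\eta A\Phi_\lambda(S)]\le C\big(te^{-p\gamma K}\big)^{1/2}=O(t^{-2}).
\]
Up to this error, $\E[A\Phi_\lambda(S+N)]$ lies between the values at $-K$ and $K$ of the continuous function $k\mapsto\E[A\Phi_\lambda(S,k-m)]$. The intermediate value theorem provides $k$.
\end{proof}

\subsection{The ends}
Fix $\alpha,\alpha'\in[0,Q)$ and $\lambda>0$. We record the depth $x=-c-B_r$ of the field at the cut in a measure $\nu_r$ on $\R$:
\[
\int f\,d\nu_r:=\E\int_\R f(-c-B_r)\,e^{\lambda c-e^{\gamma c}L_r}\,dc,\qquad h_r:=\int x_+\,\nu_r(dx).
\]
The following lemma says that the position of the wall is irrelevant, and that the formulae for killed Brownian motion may be linearised.

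\begin{lemma}\label{lem:end}
Uniformly over $|k|\le K$ and over measurable $f$ satisfying $x_+e^{-x^2/t}\le f(x)\le r\sinh(x_+/r)$ on $\R$,
\[
\int f(x+k)\,\nu_r(dx)=h_r+O(t^{-1/5}).
\]
\end{lemma}

\begin{proof}
We have $L_r\ge L_0$, and $L_0$ is independent of $(B_s)_{s\ge0}$. So by (F1),
\[
\int e^{\pm x/\sqrt r}\,\nu_r(dx)\le e^{1/2}\,\E[\Phi_{\lambda\mp1/\sqrt r}(L_0)]=O(1).
\]
In particular $h_r<\infty$. With $y=x+k$, the hypothesis on $f$ and $K=O(\sqrt r)$ give
\[
|f(y)-y_+|\le t^{-1}|y|^3e^{|y|/r}\le Ct^{-1}r^{3/2}e^{|x|/\sqrt r}.
\]
Replacing $f(x+k)$ by $(x+k)_+$ therefore costs $O(t^{-1/4})$.

Replacing $(x+k)_+$ by $x_+$ costs at most $K\nu_r(\R)$. To bound this, let $N=\int_{\{0<s<r\}}e^{\gamma B_s}d\hM$ and $m=\max_{[0,r]}B$. By \eqref{eq:H}, $L_r\ge2^{-\gamma\alpha}(L_0+N)$. Lemmas \ref{lem:neck} and \ref{lem:wall}, followed by $\P(m\le u)\le u_+/\sqrt r$, yield
\begin{align*}
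\nu_r(\R)=\E[\Phi_\lambda(L_r)]&\le C\,\E[\Phi_\lambda(L_0,K-m)]+O(t^{-2})\\
&\le\frac C{\sqrt r}\,\E\int_\R(K+|c|)\,e^{\lambda c-e^{\gamma c}L_0}dc+O(t^{-2}).
\end{align*}
This is $O(K/\sqrt r)$ by (F1), because $(1+|c|)e^{\lambda c}\le C(e^{\lambda c/2}+e^{2\lambda c})$. The total error is $O(K^2t^{-1/4})=O(t^{-1/5})$.
\end{proof}

We evaluate $h_r$ by attaching to the end an infinite neck with a small drift.

\begin{lemma}\label{lem:three}
Let $D(\eps):=\frac1{2\eps}\E[\Phi_{\lambda-\eps}(U_\eps)]$. Uniformly over $\eps\in[\frac1{2r},\frac1r]$,
\[
D(\eps)=\big(1+O(t^{-1/5})\big)h_r+O(t^{-1/5}).
\]
\end{lemma}

\begin{proof}
Put
\[
A=e^{-\eps B_r-\eps^2r/2},\quad N=\int_{\{s>r\}}e^{\gamma(B_s-\eps(s-r))}d\hM,\quad m=\max_{s\ge r}\big(B_s-\eps(s-r)\big).
\]
In $U_\eps$, remove the drift on $[0,r]$ by the Cameron--Martin theorem, and drop $\alpha H$ on $\{s>r\}$ using \eqref{eq:H}. As $\Phi_{\lambda-\eps}$ is homogeneous,
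\[
2\eps D(\eps)=\big(1+O(e^{-r})\big)\,\E[A\Phi_{\lambda-\eps}(L_r+N)].
\]
Lemma \ref{lem:wall} applies with $S=L_r$. Indeed, $\E[A^2]=e^{\eps^2r}$ and $A$ is independent of $L_0\le L_r$, while $\eps^{-2}\le4t$ in Lemma \ref{lem:neck}.

With $x=-c-B_r$, we have $Ae^{-\eps c}=e^{\eps x-\eps^2r/2}$, and the condition $c+m\le k$ reads $m-B_r\le x+k$. The variable $m-B_r$ is exponential with rate $2\eps$ and independent of $(B_r,L_r)$. Hence
\begin{align*}
\E[A\Phi_{\lambda-\eps}(L_r,k-m)]&=e^{-\eps^2r/2}\int e^{\eps x}\big(1-e^{-2\eps(x+k)_+}\big)\,\nu_r(dx)\\
&=2\eps\,e^{-\eps^2r/2-\eps k}\int\frac{\sinh(\eps(x+k)_+)}{\eps}\,\nu_r(dx).
\end{align*}
Here $e^{-\eps^2r/2-\eps k}=1+O(K/r)$, and Lemma \ref{lem:end} applies to the last integral.
\end{proof}

Suppose now that $\lambda=\alpha+\alpha'-Q$. Then $D(\eps)=C_\gamma(Q-\eps,\alpha,\alpha')/(4\eps)$ by \eqref{eq:three}, and $C_\gamma(\cdot,\alpha,\alpha')$ has a simple zero at $Q$ (Appendix \ref{app:dozz}). Taking $\eps=1/r$, we obtain
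\begin{equation}\label{eq:h}
h_r=h+O(t^{-1/5})\quad\text{with }h\in(0,\infty),
\end{equation}
where
\begin{equation}\label{eq:hvalue}
h=-\tfrac14\,\partial_1C_\gamma(Q,\alpha,\alpha').
\end{equation}
In the rest of this section, $L_u$, $U_\eps$, $\nu_r$ and $h$ refer to $(\alpha,\alpha',\lambda)=(\alpha_3,\alpha_4,b)$. When $a>0$, we write $\nu_r'$ and $h'$ for the objects attached to $(\alpha_2,\alpha_1,a)$.

\subsection{Supercritical case}
\begin{proof}[Proof of \eqref{eq:super}]
Here $a,b>0$. Put $T=t-2r$ and
\[
S=L_r+e^{\gamma B_t}R_r,\qquad N=\int_{\{r<s<t-r\}}e^{\gamma B_s}d\hM,\qquad m=\max_{[r,t-r]}B .
\]
By \eqref{eq:H}, $Z=(1+O(e^{-r}))(S+N)$. Also
\[
e^{aB_t}S^{-(a+b)/\gamma}\le L_0^{-b/\gamma}R_0^{-a/\gamma},
\]
which is bounded in $L^2$ by (F1) and Cauchy--Schwarz. So Lemmas \ref{lem:neck} and \ref{lem:wall} give $k\in[-K,K]$ with
\begin{equation}\label{eq:Jwall}
J=\big(1+O(e^{-r})\big)\,\E\big[e^{aB_t}\Phi_{a+b}(S,k-m)\big]+O(t^{-2}).
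\end{equation}

The right-hand side involves $Y$ only on $\{s<r\}$ and $\{s>t-r\}$, and the covariance between these two sets is at most $2e^{-T}$ in absolute value. Apply Lemma \ref{lem:kahane} in both directions, conditionally on $B$. It shows that \eqref{eq:Jwall} remains true when $R_r$ is built from an independent copy of $Y$, which we now assume. Then $(L_r,B_r)$, $(R_r,\widetilde B_r)$ and the increments of $B$ on $[r,t-r]$ are independent.

In terms of $c'=c+B_t$, the expectation in \eqref{eq:Jwall} is
\[
\E\int_\R\ind_{\{c+m\le k\}}\;e^{bc-e^{\gamma c}L_r}\;e^{ac'-e^{\gamma c'}R_r}\,dc .
\]
Fix $c$ and condition on $(L_r,B_r)$ and $(R_r,\widetilde B_r)$. Write $x=-c-B_r$ and $y=-c'-\widetilde B_r$. The process $(k-c-B_s)_{r\le s\le t-r}$ is a Brownian motion started from $x+k$, its final value is $y+k$, and the indicator asks it to stay non-negative. On this event, $c'$ therefore has density $q_T(x+k,y+k)$, where $q_T=0$ outside $(0,\infty)^2$. Integrating over $c$ and $c'$, we find that the expectation equals
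\[
\iint q_T(x+k,y+k)\,\nu_r(dx)\,\nu'_r(dy).
\]
The integral defining $q_T$ in \eqref{eq:reflection} is over an interval of length $2xy/T$ whose midpoint is $(x^2+y^2)/2T\le(x^2+y^2)/t$. Since $e^{-u}$ is convex and at most $1$ there,
\[
x_+e^{-x^2/t}\cdot y_+e^{-y^2/t}\ \le\ \sqrt{\pi/2}\;T^{3/2}q_T(x,y)\ \le\ x_+\cdot y_+ .
\]
Both bounds are products, so Lemma \ref{lem:end} and \eqref{eq:h} apply to each variable separately. We conclude that
\begin{equation}\label{eq:Jsuper}
J=\sqrt{2/\pi}\;t^{-3/2}\big(hh'+O(t^{-1/5})\big).
\end{equation}
Insert this and \eqref{eq:hvalue} in \eqref{eq:GJ}. As $C_\gamma$ is symmetric and $\frac2{16}\sqrt{2/\pi}=\frac1{4\sqrt{2\pi}}$, the result is \eqref{eq:super}.
\end{proof}

\subsection{Critical case}
\begin{proof}[Proof of \eqref{eq:crit}]
Here $a=0<b$, and we count the right end as part of the neck. Let $N$ be the contribution of $\{s>r\}$ to $Z$, let $m=\max_{[r,t]}B$ and let $T=t-r$. By \eqref{eq:H}, $Z=(1+O(e^{-r}))(L_r+N)$. By \eqref{eq:H} again and $B_t\le m$,
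\[
C^{-1}\xi\le Ne^{-\gamma m}\le C(\xi+R_1),\qquad\text{where }\ \xi=\int_{\{r<s<t\}}e^{\gamma(B_s-m)}d\hM .
\]
The hypotheses of Lemma \ref{lem:wall}, with $A=1$ and $S=L_r$, thus follow from Lemma \ref{lem:neck}, (F1) and (F2). Hence $J=(1+O(e^{-r}))\E[\Phi_b(L_r,k-m)]+O(t^{-2})$ for some $|k|\le K$. The Markov property at time $r$ and \eqref{eq:reflection} give
\[
\E[\Phi_b(L_r,k-m)]=\sqrt{\frac2{\pi T}}\int f(x+k)\,\nu_r(dx),\qquad f(x)=\int_0^{x_+}e^{-u^2/2T}du .
\]
Since $x_+e^{-x^2/t}\le f(x)\le x_+$, Lemma \ref{lem:end} and \eqref{eq:h} show that
\begin{equation}\label{eq:Jcrit}
J=\sqrt{2/\pi}\;t^{-1/2}\big(h+O(t^{-1/5})\big).
\end{equation}
The power of $|z|$ in \eqref{eq:GJ} is now $-\alpha_1\alpha_2$, so \eqref{eq:crit} follows from \eqref{eq:hvalue}.
\end{proof}

\subsection{Subcritical case}
\begin{proof}[Proof of \eqref{eq:sub}]
Here $a<0<a+b$. The mass $U_{-a}$ is almost surely finite: $L_1<\infty$ by (F2), and the contribution of $\{s>1\}$ has finite mean given $B$. Split \eqref{eq:W} at $s=t-1$. The left part tends to $U_{-a}$ by \eqref{eq:H} and dominated convergence. The right part is at most $Ce^{\gamma(B_t+at)}R_1$, which tends to $0$ in probability because the law of $R_1$ is fixed. Finally $W\ge2^{-\gamma\alpha_2}L_0$, so by (F1) and dominated convergence
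\begin{equation}\label{eq:Jsub}
e^{-a^2t/2}J=\E[\Phi_{a+b}(W)]\longrightarrow\E[\Phi_{a+b}(U_{-a})]\in(0,\infty).
\end{equation}
By \eqref{eq:three} the limit is $\frac12C_\gamma(\alpha_1+\alpha_2,\alpha_3,\alpha_4)$, and \eqref{eq:four} gives \eqref{eq:sub}.
\end{proof}

\section{Proof of Theorem \ref{thm:gmc}}\label{sec:gmc}
Regard $a$ and $b$ in \eqref{eq:W} and \eqref{eq:J} as free parameters with $a+b>0$. In the proofs of \eqref{eq:Jsuper}, \eqref{eq:Jcrit} and \eqref{eq:Jsub}, their relation to the momenta was used only to obtain \eqref{eq:h}. We first show that \eqref{eq:h} holds for all $\lambda>0$ and $\alpha,\alpha'\in[0,Q)$.

Lemma \ref{lem:three} says that $1+D(\eps)=(1+O(r^{-2/5}))(1+h_r)$ for $\eps\in[\frac1{2r},\frac1r]$. So the oscillation of $\log(1+D)$ on $[2^{-n-1},2^{-n}]$ is $O(2^{-2n/5})$. Summing over $n$, we see that $D$ has a finite limit $h$ at $0$ and that $h_r=h+O(t^{-1/5})$.

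To see that $h>0$, let $\beta_s=B_s-B_1-\eps(s-1)$ and $I=\int_1^\infty e^{\gamma\beta_s}ds$. By Dufresne's identity \cite{Duf90}, $2/(\gamma^2I)$ has the Gamma law with shape $2\eps/\gamma$ and scale $1$. Hence $\P(I\le1)\ge\eps/C$ for small $\eps$. Now
\[
U_\eps\le L_1+Ce^{\gamma B_1}\int_{\{s>1\}}e^{\gamma\beta_s}d\hM .
\]
Given $\{I\le1\}$, the pair $(L_1,B_1)$ keeps its law and the last integral has mean at most $2\pi\mu$. So $\P(U_\eps\le u\mid I\le1)\ge\frac12$ for some $u$ independent of $\eps$, and $D(\eps)$ stays bounded away from $0$.

Now take $a=\alpha_1+\alpha_2-Q$ and $b=\kappa\gamma-a$. By \eqref{eq:Phi} and \eqref{eq:J}, $\E[W^{-\kappa}]$ is a constant multiple of $|z|^{a^2/2}J$. The first three cases of the theorem are \eqref{eq:Jsub}, \eqref{eq:Jcrit} and \eqref{eq:Jsuper}.

The last two cases are $b=0$ and $b<0$. Under $w\mapsto\tau-w$ we have $Z=e^{\gamma B_t}\widetilde Z$, where $\widetilde Z$ is defined like $Z$ from $\widetilde B$, the reflected lateral noise and the momenta in reverse order. Since $\widetilde B_t=-B_t$,
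\[
J=\E\big[e^{b\widetilde B_t}\Phi_{a+b}(\widetilde Z)\big].
\]
So $a$ and $b$ have exchanged roles. By \eqref{eq:Jcrit} and \eqref{eq:Jsub}, $J$ is asymptotic to a positive multiple of $t^{-1/2}$ if $b=0$, and of $|z|^{-b^2/2}$ if $b<0$. \qed

\appendix
\section{The DOZZ formula}\label{app:dozz}
Let $\Upsilon=\Upsilon_{\gamma/2}$ be Zamolodchikov's function (see \cite{KRV20}). It is entire, positive on $(0,Q)$, and satisfies
\[
\Upsilon(Q-x)=\Upsilon(x),\qquad
\Upsilon(x+\tfrac\gamma2)=\frac{\Gamma(\gamma x/2)}{\Gamma(1-\gamma x/2)}\left(\frac\gamma2\right)^{1-\gamma x}\Upsilon(x).
\]
Letting $x\to0$ gives $\Upsilon(0)=\Upsilon(Q)=0$ and $\Upsilon'(0)=-\Upsilon'(Q)=\Upsilon(\frac\gamma2)>0$. With $\Lambda=\pi\mu(\frac\gamma2)^{2-\gamma^2/2}\,\Gamma(\frac{\gamma^2}4)/\Gamma(1-\frac{\gamma^2}4)>0$, the formula of \cite{DO94,ZZ96} is
\[
C_\gamma(\alpha_1,\alpha_2,\alpha_3)=\Lambda^{\frac{2Q-\bar\alpha}\gamma}\,\frac{\Upsilon'(0)}{\Upsilon(\frac{\bar\alpha}2-Q)}\prod_{i=1}^3\frac{\Upsilon(\alpha_i)}{\Upsilon(\frac{\bar\alpha}2-\alpha_i)} .
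\]
Suppose that $\alpha,\alpha'<Q$ and $\lambda=\alpha+\alpha'-Q>0$. Then $\alpha$, $\alpha'$ and all the arguments in the denominator at $(Q,\alpha,\alpha')$ lie in $(0,Q)$. So $C_\gamma(\cdot,\alpha,\alpha')$ is analytic near $Q$, vanishes at $Q$, and
\[
\partial_1C_\gamma(Q,\alpha,\alpha')=-\Lambda^{-\lambda/\gamma}\,\frac{\Upsilon'(0)^2\,\Upsilon(\alpha)\Upsilon(\alpha')}{\Upsilon(\frac\lambda2)^2\,\Upsilon(\frac{Q+\alpha-\alpha'}2)^2}<0 .
\]

\end{document}
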